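\documentclass[a4paper]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{notconv}[equation]{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
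\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\nfr}{\mathfrak{n}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\divi}{div}

\title[Maximal order of Tate--Shafarevich groups]{On the maximal order of Tate--Shafarevich groups of elliptic curves in characteristic $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Tate--Shafarevich groups over global function fields, Goldfeld--Szpiro bound, de Weger's conjecture, Newton polygons, quadratic twists}
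\subjclass[2020]{11G05, 11G40, 14G10, 11T23.}

\begin{abstract}
Given any global function field $K$ of characteristic $p>2$, we construct elliptic curves over $K$ with separable $j$-invariant and conductor $N\to\infty$ whose Tate--Shafarevich groups are finite of order $N^{1/2+o(1)}$. This proves the analogue over $K$ of a conjecture of B.~de~Weger, and shows that the exponent in the bound of D.~Goldfeld and L.~Szpiro is optimal for every such $K$.

The result is unconditional. We use Dwork's trace formula to show that almost all $p$-adic slopes of the relevant $L$-functions are close to $1$, and an effective $2$-descent to find a quadratic twist of rank zero with very little ramification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{GS}, Goldfeld and Szpiro conjectured that an elliptic curve over $\QQ$ of conductor $N$ satisfies $|\Sha|\ll_\varepsilon N^{1/2+\varepsilon}$. De~Weger \cite{dW} conjectured that this is best possible, in the sense that infinitely many elliptic curves satisfy $|\Sha|\gg_\varepsilon N^{1/2-\varepsilon}$. Using quadratic twists of Frey--Hellegouarch curves, he derived this from standard conjectures, among them the conjecture of Birch and Swinnerton-Dyer (BSD) and a Riemann hypothesis.

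Goldfeld and Szpiro also treated elliptic curves $E$ over a global function field $K$ of characteristic $p$, where the upper bound is now a theorem. Write $N(E)$ for the norm of the conductor and $H(E)$ for the exponential differential height. If $\Sha(E/K)$ is finite and $j(E)\notin K^p$, then
\begin{equation}\label{eq:GS}
|\Sha(E/K)|\ll_{K,\varepsilon}H(E)^{1+2\varepsilon}\ll_{K,\varepsilon}N(E)^{1/2+\varepsilon};
\end{equation}
\emph{cf.} \cite{GS}, and \cite{HP,PS} for the two inequalities in this generality. The separability condition $j(E)\notin K^p$ cannot be dropped (Example~\ref{exa:Frob}). The function field form of de~Weger's conjecture thus predicts a positive answer to the following.

\begin{ques}\label{q:main}
Let $K$ be a global function field and let $\varepsilon>0$. Are there elliptic curves $E/K$ of arbitrarily large conductor, with $j(E)\notin K^p$, such that $\Sha(E/K)$ is finite of order at least $N(E)^{1/2-\varepsilon}$?
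\end{ques}

The closest earlier work concerns $K=\FF_q(u)$ with $q$ odd. Griffon and de~Wit \cite{GdW} took up de~Weger's problem over this field and proved that the first inequality of \eqref{eq:GS} is sharp; their curves give the exponent $1/4$ in terms of the conductor. Over the same field one can in fact reach the exponent $1/2$ by combining two known results on the curves $y^2=x(x+1)(x+u^d)$: the rank formula of Concei\c{c}\~ao, Hall and Ulmer \cite{CHU}, and the Brauer--Siegel theorem of Griffon \cite{Gr}, reproved by Ulmer \cite{Ul}. See Example~\ref{exa:rational}.

These arguments depend on large groups of automorphisms of the projective line. The automorphisms split the $L$-function into small factors given by Jacobi or Kloosterman sums, and for the Legendre curves they also exhibit the elliptic surface as a quotient of a product of curves, which gives the finiteness of $\Sha$. A base curve of genus at least $2$ has only finitely many automorphisms, so neither step is available there. To our knowledge Question~\ref{q:main} has not been answered for any non-rational $K$. We answer it for all $K$ of odd characteristic.

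\begin{thm}[\emph{Cf.} Theorem~\ref{th:main}, Corollary~\ref{cor:main}]\label{th:intro}
Let $K$ be a global function field of characteristic $p>2$. There is a sequence of elliptic curves $E/K$ with $N=N(E)\to\infty$, $j(E)\notin K^p$ and $L(E/K,1)\ne0$, such that $\Sha(E/K)$ is finite and
\[
\frac{\log|\Sha(E/K)[p^\infty]|}{\log N}\geqslant\frac12-O_K\left(\sqrt{\frac{\log\log\log N}{\log\log N}}\right).
\]
Moreover, let $M_K(B)$ be the largest order of $\Sha(E/K)$ among the curves with $j(E)\notin K^p$, $L(E/K,1)\neq0$ and $N(E)\leqslant B$. Then
\[
M_K(B)=B^{1/2+o(1)}\qquad\text{as }B\to\infty.
\]
\end{thm}

In particular both inequalities in \eqref{eq:GS} are sharp over $K$. There is no condition on the genus or on the size of the constant field. Our method does not cover characteristic $2$, and it says nothing about the original conjecture over $\QQ$.

We now describe the proof. As in \cite{dW}, our curves are quadratic twists of Frey--Hellegouarch curves. Fix $f\in K$ with a simple zero, and consider
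\[
\Ecal_{f^d}\colon\ y^2=x(x+1)(x+f^d).
\]
This curve has $H=N^{1/2+o(1)}$, and so does its twist by any quadratic character $\chi$ whose conductor has degree $o(d)$. By the BSD formula, it suffices to find such a $\chi$ for which the central $L$-value is non-zero and not too small.

We bound the $L$-value from below by bounding its denominator, which is governed by the $p$-adic slopes of the $L$-function. This strategy goes back to \cite{HP,Gr,Ul}, where the slopes are read off from Stickelberger's theorem. In its place we prove the following.

\begin{thm}[\emph{Cf.} Theorem~\ref{th:slopes}]\label{th:intro-slopes}
Let $K'=\FF_p(f,z)$ be a separable extension of $\FF_p(f)$ of bounded degree, with $z$ non-constant and $[K':\FF_p(z)]=o(d)$. Then the reciprocal roots $\alpha_i$ of $L(\Ecal_{f^d}/K',s)$, viewed as a polynomial in $p^{-s}$, satisfy
\[
\sum_i\max\{0,1-v_p(\alpha_i)\}=o(d)\qquad\text{as }d\to\infty.
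\]
\end{thm}

Although $\mu_d$ need not act on $K'$, the Dwork operator still has an approximate grading by $\frac1d\ZZ/\ZZ$, on which Frobenius acts by multiplication by $p$ up to a small error. The error grows under iteration, but it stays negligible long enough for the law of large numbers to apply. As $K'$ may vary with $d$, the theorem also covers the twists we need.

The second ingredient is Theorem~\ref{th:twist}. For suitable $d$ it provides a twist of rank zero by a character whose conductor has degree $O((\log d)^4)$. We lower the $2$-Selmer rank one place at a time, following the method of Swinnerton-Dyer \cite{SD} and Mazur--Rubin \cite{MR} (see also \cite{Ka}), and we use the Weil bounds to keep the places small.

In \S\ref{sec:BSD} and \S\ref{sec:Dwork} we recall what we need on the BSD formula and on Dwork's theory. The slope estimate is proved in \S\ref{sec:slopes}, and the twists are constructed in \S\ref{sec:twist}. We combine the two in \S\ref{sec:main}, and \S\ref{sec:exa} contains examples.

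\begin{notconv}
Throughout, $p$ is an odd prime. We fix an embedding $\overline\QQ\subset\overline\QQ_p$ and normalise the valuation by $v_p(p)=1$. We put $x^+\coloneqq\max\{x,0\}$ for $x\in\RR$.

The field $K$ has constant field $\FF_q$ and genus $g$. For a finite set $S$ of places we write $\deg S\coloneqq\sum_{v\in S}\deg v$. The degree of a non-constant function is the degree of its polar divisor. If $E/K$ has conductor $\nfr(E)$ and minimal discriminant $\dfr(E)$, viewed as divisors, then
\[
N(E)\coloneqq q^{\deg\nfr(E)}\quad\text{and}\quad H(E)\coloneqq q^{\deg\dfr(E)/12}.
\]
The twist of $E$ by a character $\chi$ of order at most $2$ is denoted by $E^\chi$.
\end{notconv}

\section{Review of the BSD formula and the Legendre curve}\label{sec:BSD}
Let $E/K$ be an elliptic curve with non-constant $j$-invariant. By the work of Grothendieck and Deligne,
\begin{equation}\label{eq:L}
L(E/K,s)=\prod_{i=1}^{b}(1-\alpha_ip^{-s}),\qquad b=[\FF_q:\FF_p]\cdot(\deg\nfr(E)+4g-4),
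\end{equation}
where the $\alpha_i$ are algebraic integers of complex absolute value $p$. Let $X$ be the smooth projective curve with function field $K$, regarded as a scheme over $\FF_p$. The logarithm of the Euler product gives
\begin{equation}\label{eq:trace}
-\sum_i\alpha_i^r=\sum_{x\in X(\FF_{p^r})}a_x\qquad(r\geqslant1),
\end{equation}
where $p^r+1-a_x$ is the number of $\FF_{p^r}$-points on the fibre at $x$ of the minimal Weierstrass model.

\begin{defn}
We set $\delta(E/K)\coloneqq\sum_i(1-v_p(\alpha_i))^+$.
\end{defn}

\begin{thm}\label{th:BSD}
Let $r_2$ be the corank of the $2^\infty$-Selmer group of $E/K$.
\begin{enumerate}
\item\label{th:BSD:formula} \textup{(Tate \cite{Ta}, Milne \cite{Mi}; see also \cite{KT}.)} We have $r_2=0$ if and only if $L(E/K,1)\ne0$. In that case $E(K)$ and $\Sha(E/K)$ are finite, and
\[
|\Sha(E/K)|=L(E/K,1)\cdot\frac{q^{g-1}H(E)\,|E(K)|^2}{\prod_vc_v},
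\]
where the $c_v$ are the local Tamagawa numbers.
\item\label{th:BSD:parity} \textup{(Trihan--Yasuda \cite{TY}.)} The root number of $E/K$ is $(-1)^{r_2}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:lower}
If $L(E/K,1)\ne0$, then
\[
|\Sha(E/K)[p^\infty]|\geqslant p^{-\delta(E/K)}\cdot\frac{q^{g-1}H(E)}{\prod_vc_v}.
\]
\end{cor}
\begin{proof}
We have $v_p(1-\alpha_i/p)\geqslant-(1-v_p(\alpha_i))^+$, so $v_p(L(E/K,1))\geqslant-\delta(E/K)$. Now take valuations in Theorem~\ref{th:BSD}(\ref{th:BSD:formula}).
\end{proof}

We only need \eqref{eq:GS} in rank zero, and we recall the proof in that case.

\begin{prop}\label{prop:upper}
If $j(E)\notin K^p$ and $L(E/K,1)\ne0$, then $|\Sha(E/K)|\ll_{K,\varepsilon}N(E)^{1/2+\varepsilon}$.
\end{prop}
\begin{proof}
The Szpiro inequality $\deg\dfr(E)\leqslant6(\deg\nfr(E)+2g-2)$ holds when $j(E)\notin K^p$ \cite{PS}, and $|E(K)|$ is bounded in terms of $K$ \cite{Le}. So it suffices to show that $\log|L(E/K,1)|\leqslant o(b)$.

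By \eqref{eq:trace} we have $|\sum_i(\alpha_i/p)^r|\leqslant\min\{b,Cp^{r/2}\}$, with $C$ depending only on $K$. For $0<\rho<1$ and $|\omega|=1$ we have $|1-\omega|\leqslant\rho^{-1/2}|1-\rho\omega|$. Hence
\[
\frac{\log|L(E/K,1)|}{b}\leqslant-\frac{\log\rho}{2}+\sum_{r\geqslant1}\frac{\rho^r}{r}\min\{1,Cp^{r/2}/b\}.
\]
Let $b\to\infty$, and then $\rho\to1$.
\end{proof}

For non-constant $t\in K$, let $\Ecal_t$ be the Legendre curve $y^2=x(x+1)(x+t)$. It has
\[
c_4=16(t^2-t+1),\qquad\Delta=16t^2(t-1)^2,\qquad j=256\,\frac{(t^2-t+1)^3}{t^2(t-1)^2}.
\]
The extension $\FF_q(t)/\FF_q(j)$ is Galois of degree $6$.

\begin{lem}\label{lem:Legendre}
\begin{enumerate}
\item\label{lem:Legendre:red} The above equation is minimal away from the poles of $t$. The reduction is multiplicative at the zeros of $t(t-1)$, potentially multiplicative at the poles of $t$, and good elsewhere.
\item\label{lem:Legendre:twist} Let $E$ be a quadratic twist of $\Ecal_t$. At an additive place $v$ of $E$, the conductor exponent is $2$ and the minimal discriminant has valuation $(-v(j))^++6$. At any other place it has valuation $(-v(j))^+$. In all cases $c_v\leqslant\max\{4,-v(j)\}$.
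\item\label{lem:Legendre:4} If none of $t$, $1-t$ and $t(t-1)$ is a square in $K$, then $\Ecal_t$ has no Galois-stable cyclic subgroup of order $4$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim~(\ref{lem:Legendre:red}) is read off from $c_4$, $\Delta$ and $j$. Locally, $E$ is therefore a quadratic twist of a semistable curve. As $p$ is odd, its Kodaira types are $\mathrm I_n$ and $\mathrm I_n^*$, which gives (\ref{lem:Legendre:twist}).

For (\ref{lem:Legendre:4}), consider $y^2=(x-e_1)(x-e_2)(x-e_3)$ and a point $\widetilde P$ with $2\widetilde P=P=(e_1,0)$. The subgroup $\langle\widetilde P\rangle$ is Galois-stable if and only if $\sigma\widetilde P-\widetilde P$ has trivial Weil pairing with $P$ for all $\sigma$. This pairing is the Kummer character of $(e_1-e_2)(e_1-e_3)$; \emph{cf.} \cite[Theorem~X.1.1, Proposition~X.1.4]{Si}. For $\Ecal_t$ the three such products are $t$, $1-t$ and $t(t-1)$.
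\end{proof}

\section{Review of Dwork's trace formula}\label{sec:Dwork}
The material of this section is due to Dwork \cite{Dw} and Serre \cite{Se}, and we follow the toric formulation of Adolphson--Sperber \cite{AS}.

There is a power series $\theta(x)=\sum_i\theta_ix^i$ over $\ZZ_p[\mu_p]$ with $v_p(\theta_i)\geqslant i/(p-1)$, such that $\theta(1)$ is a primitive $p$th root of unity and
\[
\psi_r(a)\coloneqq\theta(1)^{\Tr_{\FF_{p^r}/\FF_p}(a)}=\prod_{i=0}^{r-1}\theta(\hat a^{p^i})\qquad\text{for }a\in\FF_{p^r}.
\]
Here $\hat a$ is the Teichm\"uller lift of $a$.

Let $\TT$ be a split torus of dimension $n$ over $\FF_p$ with character lattice $\Lambda$, and let $\wt\colon\Lambda\to\ZZ$ be a homomorphism, called the \emph{weight}. Let $\Acal\subset\Lambda$ be a finite set of elements of weight $1$, and let $G=\sum_{\mu\in\Acal}c_\mu x^\mu$ with $c_\mu\in\FF_p$ (possibly zero). We write
\[
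\prod_{\mu\in\Acal}\theta(\hat c_\mu x^\mu)=\sum_{\nu\in\Lambda}\Theta_\nu x^\nu,\qquad\text{so that}\quad v_p(\Theta_\nu)\geqslant\frac{\wt(\nu)}{p-1}.
\]
Let $C$ be the set of points of $\Lambda$ in the real cone spanned by $\Acal$. It has finitely many elements of each weight. We write $\nu\to\nu'$ if $p\nu-\nu'$ is a (possibly empty) sum of elements of $\Acal$. This holds whenever $\Theta_{p\nu-\nu'}\ne0$.

For $C'\subseteq C$, consider the matrix $A_{C'}\coloneqq(\Theta_{p\nu-\nu'})_{\nu,\nu'\in C'}$. Choose $\varpi$ with $v_p(\varpi)=1/(p-1)$. Multiplying the $(\nu,\nu')$ entry by $\varpi^{\wt(\nu')-\wt(\nu)}$ changes neither the principal minors nor the traces of the powers, and makes the row indexed by $\nu$ divisible by $p^{\wt(\nu)}$. By \cite{Se}, the Fredholm determinant is therefore an entire function
\[
\det(1-TA_{C'})=\prod_\lambda(1-\lambda T),\qquad\text{and}\quad\Tr(A_{C'}^r)=\sum_\lambda\lambda^r.
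\]
We call the $\lambda$ the \emph{eigenvalues} of $A_{C'}$.

\begin{prop}\label{prop:Dwork}
\begin{enumerate}
\item\label{prop:Dwork:trace} We have $\sum_{x\in\TT(\FF_{p^r})}\psi_r(G(x))=(p^r-1)^n\Tr(A_C^r)$.
\item\label{prop:Dwork:bound} For $\kappa\in\RR$, the eigenvalues of $A_{C'}$ satisfy
\[
\sum_\lambda(\kappa-v_p(\lambda))^+\leqslant\sup_{(I,\sigma)}\ \sum_{\nu\in I}(\kappa-\wt(\nu)).
\]
Here $I$ runs over the finite subsets of $C'$, and $\sigma$ over the permutations of $I$ such that $\nu\to\sigma\nu$ for all $\nu\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
By orthogonality of characters, the exponential sum in (\ref{prop:Dwork:trace}) is $(p^r-1)^n$ times the sum of $\Theta_{\mu_0}\cdots\Theta_{\mu_{r-1}}$ over the tuples in $C$ with $\sum_ip^{r-1-i}\mu_i=(p^r-1)\nu_0$ for some $\nu_0\in\Lambda$. Put $\nu_{i+1}\coloneqq p\nu_i-\mu_i$. Then $\nu_r=\nu_0$, and each $\nu_i$ lies in $C$, being a non-negative rational combination of the $\mu_j$. So this sum is $\Tr(A_C^r)$.

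For (\ref{prop:Dwork:bound}), write $\det(1-TA_{C'})=\sum_lb_lT^l$. By the theory of Newton polygons, the left-hand side equals $\max_l(\kappa l-v_p(b_l))$. The coefficient $b_l$ is a convergent sum of terms $\pm\prod_{\nu\in I}\Theta_{p\nu-\sigma\nu}$, with $(I,\sigma)$ as in the statement and $|I|=l$. Such a term has valuation at least
\[
\frac1{p-1}\sum_{\nu\in I}\wt(p\nu-\sigma\nu)=\sum_{\nu\in I}\wt(\nu).\qedhere
\]
\end{proof}

\section{Slopes of Legendre curves over an arbitrary base}\label{sec:slopes}
In this section $K'=\FF_p(f,z)$ is a global function field, where $f$ and $z$ are non-constant and $K'/\FF_p(f)$ is separable. We do not assume that $\FF_p$ is the full constant field. Set
\[
m\coloneqq[K':\FF_p(f)]\quad\text{and}\quad c\coloneqq[K':\FF_p(z)].
\]
All implied constants in this section are absolute.

\begin{thm}\label{th:slopes}
For all integers $d\geqslant c$ and $s\geqslant1$, and all $0<\eta<1$, we have
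\[
\delta(\Ecal_{f^d}/K')\ll md\,\big(\eta+e^{-\eta^2s/8}\big)+m^2cp^s.
\]
\end{thm}

Theorem~\ref{th:intro-slopes} follows by letting $d\to\infty$, then $s\to\infty$, then $\eta\to0$. The proof of Theorem~\ref{th:slopes} occupies the remainder of the section.

Let $\Psi\in\FF_p[u,z]$ be the irreducible polynomial relating $f$ and $z$. It has degree $c$ in $u$ and degree $m$ in $z$. The constant field of $K'$ has degree at most $m$ over $\FF_p$, and the genus of $K'$ is at most $mc$ by Riemann's inequality \cite[Corollary~3.11.4]{St}. Let $\alpha_1,\dots,\alpha_b$ be the reciprocal roots \eqref{eq:L} for $\Ecal_{f^d}/K'$, and let the $\beta_j$ be those for $\Ecal_{u^d}/\FF_p(u)$. By Lemma~\ref{lem:Legendre},
\begin{equation}\label{eq:b}
b\ll md+m^2c.
\end{equation}

\subsection*{The Dwork operator}
Let $\TT$ be the torus with coordinates $x_1,\dots,x_4$, $u$, $z$, $w_1,w_2,w_3$, subject to
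\[
x_1x_2x_3x_4=u^d.
\]
It is split of dimension $8$. We apply \S\ref{sec:Dwork} to
\[
G\coloneqq G_0+w_3\Psi(u,z),\qquad\text{where}\quad G_0\coloneqq w_1(x_1+x_2-2)+w_2(x_3+x_4-2),
\]
taking $\wt$ to be the total degree in $w_1,w_2,w_3$.

Let $e_1,\dots,e_6\in\Lambda$ be the characters $w_1x_1$, $w_1x_2$, $w_1$, $w_2x_3$, $w_2x_4$, $w_2$, and let $\bu,\bz,\bw$ be the characters $u,z,w_3$. Then
\begin{equation}\label{eq:relation}
d\bu=e_1+e_2-2e_3+e_4+e_5-2e_6.
\end{equation}
The elements $e_1,\dots,e_6,\bz,\bw$ form a basis of a sublattice $\Lambda_0\subset\Lambda$, and $\Lambda/\Lambda_0$ is cyclic of order $d$, generated by $\bu$. Define $\cl\colon\Lambda\to\ZZ/d\ZZ$ by $\nu\equiv\cl(\nu)\bu\bmod\Lambda_0$, and let $k(\nu)$ be the coefficient of $\bw$ in $\nu$. We take
\[
\Acal\coloneqq\{e_1,\dots,e_6\}\cup\{\bw+i\bu+j\bz\mid0\leqslant i\leqslant c,\ 0\leqslant j\leqslant m\}.
\]
Let $C_0$ and $C_+$ be the subsets of $C$ on which $k=0$ and $k\geqslant1$ respectively.

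\begin{lem}\label{lem:trace}
There are $O(m^2c)$ algebraic integers $\gamma_l$ and signs, independent of $r$, such that for all $r\geqslant1$
\[
(p^r-1)^8\Tr(A_{C_+}^r)=\sum_i(p^3\alpha_i)^r+\sum_j(p^3\beta_j)^r-\sum_j(p^4\beta_j)^r+\sum_l\pm\gamma_l^r.
\]
\end{lem}
\begin{proof}
Put $Q=p^r$ and let $\varphi$ be the quadratic character of $\FF_Q$. For $t\in\FF_Q^\times$, let
\[
a(t)\coloneqq-\sum_{x\in\FF_Q}\varphi\big(x(x+1)(x+t)\big)
\]
be the trace of Frobenius of the Legendre cubic. We count the solutions of $x_1+x_2=x_3+x_4=2$, $x_1x_2x_3x_4=t$ according to the value $y=x_1x_2$. Their number is
\[
\sum_{y\ne0}\big(1+\varphi(1-y)\big)\big(1+\varphi(1-t/y)\big)=Q-3-a(t).
\]
Let $B(t)$ be the sum of $\psi_r(G_0)$ over all non-zero $w_1,w_2,x_1,\dots,x_4$ with $x_1x_2x_3x_4=t$. Summing over $w_1$ and $w_2$ first, we find
\begin{align*}
B(t)&=Q^2\big(Q-3-a(t)\big)-2Q(Q-1)(Q-2)+(Q-1)^3\\
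&=-\big(Q^2a(t)+Q+1\big).
\end{align*}

Let $n_\Psi(u)$ be the number of $z\in\FF_Q^\times$ with $\Psi(u,z)=0$. The matrix $A_{C_0}$ is the Dwork matrix of $G_0$ on the $6$-dimensional torus obtained by forgetting $z$ and $w_3$. So Proposition~\ref{prop:Dwork}(\ref{prop:Dwork:trace}) gives
\begin{align*}
(Q-1)^8\Tr(A_C^r)&=\sum_{u\ne0}B(u^d)\big(Qn_\Psi(u)-(Q-1)\big),\\
(Q-1)^6\Tr(A_{C_0}^r)&=\sum_{u\ne0}B(u^d).
\end{align*}
If $\nu\to\nu'$ then $k(\nu')\leqslant pk(\nu)$, so a closed path in $C$ which meets $C_0$ stays in $C_0$. Hence $\Tr(A_C^r)=\Tr(A_{C_0}^r)+\Tr(A_{C_+}^r)$, and we obtain
\begin{equation}\label{eq:trace-plus}
(Q-1)^8\Tr(A_{C_+}^r)=-Q\sum_{u\ne0}\big(Q^2a(u^d)+Q+1\big)\big(n_\Psi(u)+1-Q\big).
\end{equation}

Call a sequence indexed by $r$ \emph{negligible} if it has the form $\sum_l\pm\gamma_l^r$ with $O(m^2c)$ algebraic integers $\gamma_l$. Let $Y/\FF_p$ be the smooth projective curve with function field $K'$, and let $Y'\subset\GG_m^2$ be the curve $\Psi=0$. Let $U\subset\GG_m$ be the complement of the zeros of the leading coefficient, the constant coefficient and the discriminant of $\Psi$ with respect to $z$. These have at most $2mc$ zeros in total. Over $U$ the curve $Y'$ is finite \'etale, hence equal to $Y$. Each of $Y$ and $Y'$ has $O(m^2c)$ geometric points not lying over $U$.

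A closed point of degree $e$ contributes to a sum such as \eqref{eq:trace} the $r$th powers of at most $2e$ algebraic integers, namely the $e$th roots of its Frobenius eigenvalues. By \eqref{eq:trace} and Lemma~\ref{lem:Legendre}(\ref{lem:Legendre:red}), the sequences
\[
\sum_i\alpha_i^r+\sum_{u\ne0}a(u^d)n_\Psi(u)\qquad\text{and}\qquad\sum_j\beta_j^r+\sum_{u\ne0}a(u^d)
\]
are therefore negligible. So is $\sum_{u\neq0}n_\Psi(u)=|Y'(\FF_Q)|$, because the Betti numbers of $Y_{\overline\FF_p}$ are $O(m^2c)$. Expanding \eqref{eq:trace-plus} now gives the lemma.
\end{proof}

\subsection*{Weights along a path}
By Lemma~\ref{lem:trace}, slope $1$ for the $\alpha_i$ corresponds to slope $4$ for $A_{C_+}$. We shall see that the weight along most paths in $C_+$ has average at least $4-\eta$.

For $y\in\RR/\ZZ$ put
\[
\epsilon(y)\coloneqq(-1)^{\lfloor2y\rfloor}\quad\text{and}\quad\Sigma_s(y)\coloneqq\sum_{j=0}^{s-1}\epsilon(p^jy).
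\]

\begin{defn}
A class $n\in\ZZ/d\ZZ$ is \emph{good} if the interval $[(n-3c)/d,\,n/d]$ contains no integer multiple of $1/(2p^s)$, and $\Sigma_s(n/d)\leqslant\eta s$. Otherwise it is \emph{bad}.
\end{defn}

\begin{lem}\label{lem:bad}
The number of bad classes is $O(de^{-\eta^2s/8}+cp^s)$.
\end{lem}
\begin{proof}
At most $2p^s(3c+1)$ classes violate the first condition.

For the second, let $y$ be uniformly distributed in $[0,1)$ and put $\epsilon_j\coloneqq\epsilon(p^jy)$. We have $\lfloor2p^jy\rfloor=p\lfloor2p^{j-1}y\rfloor+y_j$, where the digits $y_j$ are uniform in $\{0,\dots,p-1\}$ and are independent of each other and of $\epsilon_0$. Since $p$ is odd, $\epsilon_j=(-1)^{y_j}\epsilon_{j-1}$, and $(-1)^{y_j}$ has mean $1/p$. Thus
\[
D_0\coloneqq\epsilon_0\quad\text{and}\quad D_j\coloneqq\epsilon_j-\epsilon_{j-1}/p\quad(j\geqslant1)
\]
are martingale differences with $|D_j|\leqslant4/3$. We have $\Sigma_s=\sum_{j<s}(1+p^{-1}+\dots+p^{j+1-s})D_j$, and each summand has absolute value at most $2$. By Azuma's inequality \cite{Az}, the set where $\Sigma_s>\eta s$ has measure at most $e^{-\eta^2s/8}$.

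This set is a union of intervals $[i/(2p^s),(i+1)/(2p^s))$, each containing at most $d/(2p^s)+1$ points $n/d$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:path}
Let $\nu_0\to\nu_1\to\cdots\to\nu_{s-1}$ be a path in $C_+$ such that $\wt(\nu_0)\leqslant3$ and $\cl(\nu_0)$ is good. Then
\[
\sum_{j=0}^{s-1}\big(4-\eta-\wt(\nu_j)\big)\leqslant0.
\]
\end{lem}
\begin{proof}
Let $n\in\ZZ$ represent $\cl(\nu_0)$, and put $k_j\coloneqq k(\nu_j)$, so that $k_0\leqslant3$. The element $p\nu_j-\nu_{j+1}$ is a sum of elements of $\Acal$, exactly $pk_j-k_{j+1}$ of which involve $\bw$. So its class is represented by an integer between $0$ and $c(pk_j-k_{j+1})$. By induction on $j$, we get
\[
\cl(\nu_j)\equiv p^jn-i_j\pmod d\qquad\text{with}\quad0\leqslant i_j\leqslant c(p^jk_0-k_j).
\]

Fix $j<s$. Since $\nu_j$ lies in the cone spanned by $\Acal$, we can write
\begin{equation}\label{eq:cone}
\nu_j=\sum_{i=1}^6a_ie_i+k_j\bw+\iota\bu+\iota'\bz
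\end{equation}
with real numbers $a_i\geqslant0$, $0\leqslant\iota\leqslant ck_j$ and $0\leqslant\iota'\leqslant mk_j$. As $\nu_j-(p^jn-i_j)\bu$ lies in $\Lambda_0$, relation \eqref{eq:relation} yields
\[
(a_1,\dots,a_6)\equiv\vartheta\cdot(1,1,-2,1,1,-2)\pmod{\ZZ^6},\qquad\text{where}\quad\vartheta\coloneqq\frac{p^jn-i_j-\iota}{d}.
\]
We have $0\leqslant i_j+\iota\leqslant3cp^j$, so $\vartheta/p^j$ lies in $[(n-3c)/d,\,n/d]$. Since $n$ is good, it follows that $2\vartheta\notin\ZZ$ and $\epsilon(\vartheta)=\epsilon(p^jn/d)$.

Writing $\{\cdot\}$ for the fractional part, the number $2\{\vartheta\}+\{-2\vartheta\}$ equals $1$ if $\epsilon(\vartheta)=1$, and equals $2$ if $\epsilon(\vartheta)=-1$. Therefore
\[
\wt(\nu_j)=k_j+\sum_ia_i\geqslant1+2\big(2\{\vartheta\}+\{-2\vartheta\}\big)=4-\epsilon(p^jn/d).
\]
Summing over $j$, we see that the sum in the statement is at most $\Sigma_s(n/d)-\eta s\leqslant0$.
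\end{proof}

\begin{prop}\label{prop:eigen}
The eigenvalues $\lambda$ of $A_{C_+}$ satisfy
\[
\sum_\lambda\big(4-\eta-v_p(\lambda)\big)^+\ll m\big(de^{-\eta^2s/8}+cp^s\big).
\]
\end{prop}
\begin{proof}
Let $Z$ be the set of $\nu\in C_+$ such that $\wt(\nu)\leqslant3$ and $\cl(\nu)$ is bad. Write such a $\nu$ in the form \eqref{eq:cone} and use \eqref{eq:relation} and $c\leqslant d$. In the basis of $\Lambda_0$, its $e_i$-coordinates lie in $[-6,6]$, its $\bw$-coordinate in $[1,3]$, and its $\bz$-coordinate in $[0,3m]$. The class $\cl(\nu)$ determines all these coordinates modulo $\ZZ$. So each bad class accounts for $O(m)$ elements of $Z$, and Lemma~\ref{lem:bad} gives
\[
|Z|\ll m\big(de^{-\eta^2s/8}+cp^s\big).
\]

By Proposition~\ref{prop:Dwork}(\ref{prop:Dwork:bound}), it now suffices to prove that
\begin{equation}\label{eq:cycle}
\sum_{\nu\in J}\big(4-\eta-\wt(\nu)\big)\leqslant3\,|J\cap Z|
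\end{equation}
for each cycle $J$ of a permutation $\sigma$ as in that proposition.

Choose $\nu\in J$ and cut the infinite periodic path $\nu\to\sigma\nu\to\sigma^2\nu\to\cdots$ into consecutive blocks, by the following rule. If the first unused term has weight at least $4$ or lies in $Z$, it forms a block by itself. Otherwise it starts a block of length $s$.

The sum of $4-\eta-\wt$ is at most $0$ on a block of the second kind, by Lemma~\ref{lem:path}. It is also at most $0$ on a single term of weight at least $4$, and it is at most $3$ on any single term. So the sum over the first $l$ periods is at most $3l\,|J\cap Z|+3s$, where $3s$ accounts for an incomplete last block. Dividing by $l$ and letting $l\to\infty$ gives \eqref{eq:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slopes}]
Multiply the identity of Lemma~\ref{lem:trace} by $-T^r/r$, sum over $r$ and exponentiate. This gives an identity of $p$-adic meromorphic functions
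\[
\prod_{i=0}^8\det(1-p^iTA_{C_+})^{(-1)^i\binom8i}=\prod_i(1-p^3\alpha_iT)\prod_j\frac{1-p^3\beta_jT}{1-p^4\beta_jT}\prod_l(1-\gamma_lT)^{\pm1}.
\]
We sum the function $\Phi(\gamma)\coloneqq(4-\eta-v_p(\gamma))^+$ over the reciprocal zeros and poles of both sides, counted with signed multiplicity. We have
\[
0\leqslant\Phi(p^i\lambda)\leqslant\Phi(\lambda),\qquad\Phi(p^3\beta_j)\geqslant0,\qquad\Phi(p^4\beta_j)=0,\qquad\Phi(\gamma_l)\leqslant4.
\]
It follows that
\[
\sum_i\big(1-\eta-v_p(\alpha_i)\big)^+\leqslant2^8\sum_\lambda\Phi(\lambda)+O(m^2c).
\]
The left-hand side is at least $\delta(\Ecal_{f^d}/K')-\eta b$. We conclude by \eqref{eq:b} and Proposition~\ref{prop:eigen}.
\end{proof}

\section{Twists of rank zero with small conductor}\label{sec:twist}
In this section implied constants depend only on $K$. Let $E/K$ be an elliptic curve, and let $S_0$ be its set of places of bad reduction.

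\begin{ass}\label{ass:twist}
\begin{enumerate}
\item We have $E[2]\subset E(K)$.
\item\label{ass:twist:4} There is no Galois-stable cyclic subgroup of order $4$ in $E$.
\item There is a place $v_0$ at which $E$ has multiplicative reduction.
\end{enumerate}
\end{ass}

\begin{thm}\label{th:twist}
Under Assumption~\ref{ass:twist}, there is a quadratic character $\chi$ of $K$ with $L(E^\chi/K,1)\ne0$ whose set $R$ of ramified places is non-empty, is disjoint from $S_0$, and satisfies
\[
|R|\ll|S_0|\quad\text{and}\quad\deg R\ll|S_0|\cdot\big(|S_0|+\log\deg S_0\big).
\]
\end{thm}

For a finite non-empty set $S$ of places, let $V_S\subset K^\times/K^{\times2}$ be the subgroup of classes with even valuation outside $S$. By Kummer theory, $G_S\coloneqq\Hom(V_S,\FF_2)$ is the Galois group of the maximal abelian extension of exponent $2$ unramified outside $S$. The classes with even valuation everywhere form a space of dimension at most $2g+1$, so
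\begin{equation}\label{eq:GS-dim}
\dim_{\FF_2}G_S\leqslant|S|+2g+1.
\end{equation}

\begin{lem}\label{lem:Cheb}
Each $\sigma\in G_S$ is the Frobenius element of a place $v\notin S$ with $\deg v\ll|S|+\log\deg S$.
\end{lem}
\begin{proof}
Two characters $G_S\to\{\pm1\}$ factor through the constant field extension, and their values at $\Frob_v$ are $1$ and $(-1)^{\deg v}$. Let $n$ have the parity for which the second one takes the value $(-1)^n$ at $\sigma$. The $L$-function of any other character is a polynomial of degree at most $2g-2+\deg S$. By the Weil bounds and orthogonality, the number $\pi$ of places $v\notin S$ of degree $n$ with $\Frob_v=\sigma$ satisfies
\[
n\,|G_S|\,\pi=2q^n+O\big(|G_S|\cdot\deg S\cdot q^{n/2}\big).
\]
By \eqref{eq:GS-dim}, this is positive for some $n\ll|S|+\log\deg S$.
\end{proof}

From now on we regard quadratic characters as taking values in $\FF_2$. Put $M\coloneqq E[2]$, with its Weil pairing $e\colon M\times M\to\FF_2$. We identify $M$ with the $2$-torsion of every twist of $E$, so that $H^1(K,M)=\Hom(G_K,M)$, and likewise over each $K_v$. Define a homomorphism $\Gamma\colon G_K\to\End(M)$ by
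\[
\Gamma(\sigma)P\coloneqq\sigma\widetilde P-\widetilde P,\qquad\text{where }2\widetilde P=P.
\]
It factors through $G_{S_0}$. Assumption~\ref{ass:twist}(\ref{ass:twist:4}) says that for each $P\ne0$ in $M$ there is a $\sigma$ with $\Gamma(\sigma)P\notin\langle P\rangle$.

For a character $\chi_v\colon G_{K_v}\to\FF_2$, let $W_v(\chi_v)\subset\Hom(G_{K_v},M)$ be the image of the Kummer map of $E^{\chi_v}$. It is isotropic for the local Tate pairing, and it has order $|E^{\chi_v}(K_v)[2]|=4$ since $p$ is odd. If $v\notin S_0$ and $\chi_v$ is unramified, it consists of the unramified homomorphisms. If $v\notin S_0$ and $\chi_v$ is ramified, then
\begin{equation}\label{eq:W}
W_v(\chi_v)=\{\,\sigma\mapsto\Gamma(\sigma)P+\chi_v(\sigma)P\ \mid\ P\in M\,\}.
\end{equation}
Indeed, these are the Kummer images of the four points of $M$. They are distinct, because the image of $P$ takes the value $P$ on a generator $\tau_v$ of tame inertia.

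\begin{defn}
A \emph{twisting datum} is a pair $\mathcal S=(S,(\chi_v)_{v\in S})$, consisting of a finite set of places $S\supseteq S_0$ and characters $\chi_v\colon G_{K_v}\to\FF_2$. We set
\[
\Sel(\mathcal S)\coloneqq\{\xi\in\Hom(G_S,M)\mid\xi|_{G_{K_v}}\in W_v(\chi_v)\text{ for all }v\in S\}.
\]
For $\sigma\in G_S$, let $\ev_\sigma\colon\Sel(\mathcal S)\to M$ be evaluation at $\sigma$. A \emph{$\sigma$-extension} of $\mathcal S$ is obtained by adding a place $v\notin S$ with $\Frob_v=\sigma$, together with a ramified character $\chi_v$.
\end{defn}

\begin{lem}\label{lem:step}
For a $\sigma$-extension $\mathcal S'$ of $\mathcal S$ with new place $v$, there is an exact sequence
\[
0\longrightarrow\ker(\ev_\sigma)\longrightarrow\Sel(\mathcal S')\xrightarrow{\ \xi\mapsto\xi(\tau_v)\ }(\im\ev_\sigma)^\perp.
\]
\end{lem}
\begin{proof}
By \eqref{eq:W}, the only unramified element of $W_v(\chi_v)$ is zero. This identifies the kernel of $\xi\mapsto\xi(\tau_v)$ with $\ker(\ev_\sigma)$.

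Let $\xi\in\Sel(\mathcal S')$ and $\xi'\in\Sel(\mathcal S)$. Their local Tate pairings vanish at all places other than $v$, by isotropy. By global reciprocity the pairing at $v$ vanishes as well. Since $\xi'$ is unramified at $v$, that pairing equals $e(\xi(\tau_v),\xi'(\sigma))$.
\end{proof}

\begin{lem}\label{lem:lower}
If $\dim\Sel(\mathcal S)\geqslant2$, then the dimension can be lowered by at most two successive extensions. The only constraint on each new place is its Frobenius element.
\end{lem}
\begin{proof}
If some $\ev_\sigma$ is surjective, then any $\sigma$-extension lowers the dimension by $2$.

Suppose that no $\ev_\sigma$ is surjective. We claim that all elements of $\Sel(\mathcal S)$ take values in a single line $\langle P\rangle$. If not, there are non-zero maps $\ev_\sigma=\ell\otimes P$ and $\ev_{\sigma'}=\ell'\otimes P'$ with $P\ne P'$. Their sum $\ev_{\sigma\sigma'}$ is not surjective, so $\ell=\ell'$. The image of any other non-zero evaluation map differs from $\langle P\rangle$ or from $\langle P'\rangle$, so by the same argument its linear form is $\ell$ too. Then $\ker\ell$ is killed by all evaluation maps and hence is zero. This contradicts $\dim\Sel(\mathcal S)\geqslant2$, and proves the claim.

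Each of the conditions $\ev_\sigma=0$ and $\Gamma(\sigma)P\in\langle P\rangle$ defines a proper subgroup of $G_S$. Choose $\sigma$ outside both, and let $\mathcal S'$ be any $\sigma$-extension. Here $(\im\ev_\sigma)^\perp=\langle P\rangle$. By Lemma~\ref{lem:step}, either the dimension has dropped, or it is unchanged and some $\xi\in\Sel(\mathcal S')$ has $\xi(\tau_v)=P$.

In the second case, \eqref{eq:W} shows that the value of $\xi$ at a Frobenius element at $v$ lies outside $\langle P\rangle$. Thus $\xi$ is surjective. By the claim applied to $\mathcal S'$, some evaluation map on $\Sel(\mathcal S')$ is surjective, and one more extension lowers the dimension.
\end{proof}

\begin{lem}\label{lem:global}
Given $\mathcal S=(S,(\chi_v))$, view each $\chi_v$ as a character of $K_v^\times$, and let $\sigma\in G_S$ be the linear form $a\mapsto\sum_{v\in S}\chi_v(a)$ on $V_S$. Let $w\notin S$ satisfy $\Frob_w=\sigma$. Then there is a quadratic character of $K$ which restricts to $\chi_v$ for all $v\in S$, is ramified at $w$, and is unramified outside $S\cup\{w\}$.
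\end{lem}
\begin{proof}
Let $\mathbb I$ be the id\`ele group of $K$, and put $U\coloneqq\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\Ocal_v^\times$. Define $\chi\colon U\to\FF_2$ as the sum of the $\chi_v$ and the quadratic residue character of $\Ocal_w^\times$.

Suppose that $x=ay^2\in U$ with $a\in K^\times$ and $y\in\mathbb I$. Then $a\in V_S$, and $x_w$ is a square if and only if $\Frob_w$ fixes $\sqrt a$. So $\chi(x)=\sigma(a)+\sigma(a)=0$. Hence $\chi$ is defined on the image of $U$ in the $\FF_2$-vector space $\mathbb I/K^\times\mathbb I^2$. This image is open, so any linear extension of $\chi$ is continuous. We conclude by class field theory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twist}]
We first fix the sign. We use two standard facts on local root numbers \cite{Ro}. At $v\notin S_0$ the root number of $E^\chi$ is $(-1)^{\chi_v(-1)}$. At a multiplicative place it is $-1$ or $1$ according as the reduction is split or not.

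Suppose that $\chi$ is unramified on $S_0$. Then $\sum_{v\notin S_0}\chi_v(-1)=0$ by reciprocity, so the root number of $E^\chi$ is the product of its local root numbers over $S_0$. Take $\chi_v=0$ for $v\in S_0\setminus\{v_0\}$. Of the two unramified characters at $v_0$, take the one for which this product is $1$. This defines a twisting datum $\mathcal S_0$, and $\dim\Sel(\mathcal S_0)\ll|S_0|$ by \eqref{eq:GS-dim}.

By Lemma~\ref{lem:lower}, after $O(|S_0|)$ extensions we reach a datum $\mathcal S$ with $\dim\Sel(\mathcal S)\leqslant1$. Lemma~\ref{lem:global} provides one more place $w$ and a global character $\chi$. The set $R$ of ramified places of $\chi$ consists of $w$ and the places added before it.

The $2$-Selmer group of $E^\chi$ is $\Sel(\mathcal S')$, where $\mathcal S'$ is the extension of $\mathcal S$ by $(w,\chi_w)$. By Lemma~\ref{lem:step} it has dimension at most $3$. Since $E^\chi(K)[2]$ has dimension $2$, the corank of the $2^\infty$-Selmer group is at most $1$. The root number is $1$, so Theorem~\ref{th:BSD} shows that the corank is $0$ and that $L(E^\chi/K,1)\ne0$.

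Finally, choose every place of $R$ by Lemma~\ref{lem:Cheb}, and let $D$ be the largest of their degrees. As $|R|\ll|S_0|$, we get
\[
D\ll|S_0|+\log\big(\deg S_0+|R|D\big)\ll|S_0|+\log\deg S_0+\log D.
\]
Hence $D\ll|S_0|+\log\deg S_0$, and $\deg R\leqslant|R|D$ is bounded as stated.
\end{proof}

\section{The maximal order of Tate--Shafarevich groups}\label{sec:main}
Fix $f\in K$ with a simple zero at some place $v_0$. In particular $f\notin K^p$, so $K/\FF_p(f)$ is separable. Fix two distinct odd primes $\ell_1,\ell_2$ different from $p$, and put
\[
\Dcal\coloneqq\{\ell_1^{a}\ell_2^{a'}\mid a,a'\geqslant0\}.
\]
Implied constants in this section depend on $K$ and on these choices.

\begin{thm}\label{th:main}
For every sufficiently large $d\in\Dcal$ there is a quadratic twist $E_d$ of $\Ecal_{f^d}$ over $K$ with the following properties.
\begin{enumerate}
\item\label{th:main:finite} We have $j(E_d)\notin K^p$ and $L(E_d/K,1)\ne0$. The group $\Sha(E_d/K)$ is finite.
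\item\label{th:main:size} We have
\[
\log_qN(E_d)=d\deg f+O((\log d)^4)\quad\text{and}\quad\log_qH(E_d)=\tfrac12d\deg f+O((\log d)^4).
\]
\item\label{th:main:Sha} We have
\[
\log_q|\Sha(E_d/K)[p^\infty]|\geqslant\tfrac12d\deg f-O\left(d\sqrt{\frac{\log\log d}{\log d}}\right).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $t=f^d$. We first check Assumption~\ref{ass:twist} for $\Ecal_t$. The $2$-torsion is rational and the reduction at $v_0$ is multiplicative. Both $t$ and $t(t-1)$ have odd valuation $d$ at $v_0$. Since $f$ is separable and $p\nmid d$, the function $1-t$ has $d\deg f+O(1)$ simple geometric zeros, so it is not a square for large $d$. Now Lemma~\ref{lem:Legendre}(\ref{lem:Legendre:4}) applies.

Next we count the bad places. The order of $q$ modulo $\ell_i^a$ is divisible by $\ell_i^{(a-a_0)^+}$, for a constant $a_0$. So for $n\in\Dcal$ the order of $q$ modulo $n$ is $\gg n$, and the $n$th cyclotomic polynomial has $O(1)$ irreducible factors over $\FF_q$. As $d$ has $O((\log d)^2)$ divisors, the set $S_0$ of bad places of $\Ecal_t$ satisfies
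\[
|S_0|\ll(\log d)^2\quad\text{and}\quad\deg S_0=d\deg f+O(1).
\]

Let $\chi$ and $R$ be as in Theorem~\ref{th:twist}, so that $|R|\ll(\log d)^2$ and $\deg R\ll(\log d)^4$. Set $E_d\coloneqq\Ecal_t^\chi$. The extension $K/\FF_q(j(E_d))$ is separable of degree $6d\deg f$, so (\ref{th:main:finite}) follows from Theorem~\ref{th:BSD}(\ref{th:BSD:formula}). The additive places of $E_d$ lie in $R$ or among the poles of $f$. Lemma~\ref{lem:Legendre}(\ref{lem:Legendre:twist}) therefore gives (\ref{th:main:size}), and also
\begin{equation}\label{eq:Tam}
\log\prod_vc_v\ll(\log d)^3.
\end{equation}

To prove (\ref{th:main:Sha}), let $K'=K(\sqrt D)$ be the field cut out by $\chi$. We look for a small generator of $K'$ over $\FF_p(f)$. Write $\divi(D)=\sum_{v\in R}v+2\mathfrak a$, and choose an effective divisor $\mathfrak b$ with
\[
g\leqslant\deg(\mathfrak a+\mathfrak b)\leqslant g+O(1).
\]
By the Riemann--Roch theorem, $\mathfrak a+\mathfrak b$ is linearly equivalent to an effective divisor. After multiplying $D$ by a square we may therefore assume that its polar divisor is at most $2\mathfrak b$. Then $\deg D\leqslant\deg R+O(1)$.

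Fix $z_0$ with $K=\FF_p(f,z_0)$, and put $m\coloneqq[K':\FF_p(f)]$. Neither depends on $d$. Two distinct embeddings of $K'$ over $\FF_p(f)$ agree on $\sqrt D+f^iz_0$ for at most one value of $i$. So for some $0\leqslant i\leqslant m^2$, the element $z\coloneqq\sqrt D+f^iz_0$ generates $K'$ over $\FF_p(f)$. It is non-constant because $K'/K$ is ramified. Its polar divisor shows that
\[
c\coloneqq[K':\FF_p(z)]\ll(\log d)^4.
\]

Since $L(\Ecal_t/K',s)=L(\Ecal_t/K,s)\,L(E_d/K,s)$, we have $\delta(E_d/K)\leqslant\delta(\Ecal_t/K')$. Apply Theorem~\ref{th:slopes} with
\[
s=\lfloor\tfrac14\log_pd\rfloor\quad\text{and}\quad\eta=2\sqrt{(\log s)/s},
\]
so that $e^{-\eta^2s/8}=s^{-1/2}$ and $p^s\leqslant d^{1/4}$. We obtain
\[
\delta(E_d/K)\ll d\sqrt{\frac{\log\log d}{\log d}}.
\]
Claim~(\ref{th:main:Sha}) now follows from Corollary~\ref{cor:lower}, claim~(\ref{th:main:size}) and \eqref{eq:Tam}.
\end{proof}

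\begin{cor}\label{cor:main}
As $d\to\infty$ in $\Dcal$, we have
\[
|\Sha(E_d/K)|=N(E_d)^{1/2+o(1)}=H(E_d)^{1+o(1)},
\]
and the prime-to-$p$ part of $\Sha(E_d/K)$ has order $N(E_d)^{o(1)}$. Furthermore, $M_K(B)=B^{1/2+o(1)}$.
\end{cor}
\begin{proof}
The assertions on $E_d$ follow from Theorem~\ref{th:main} and Proposition~\ref{prop:upper}. That proposition also gives $M_K(B)\leqslant B^{1/2+o(1)}$.

Since $\log\ell_1/\log\ell_2$ is irrational, the ratio of consecutive elements of $\Dcal$ tends to $1$. By Theorem~\ref{th:main}(\ref{th:main:size}), for large $B$ there is thus a $d\in\Dcal$ with $B^{1-o(1)}\leqslant N(E_d)\leqslant B$. This gives the lower bound for $M_K(B)$.
\end{proof}

As $\log N(E_d)\asymp d$, this completes the proof of Theorem~\ref{th:intro}.

\begin{rmk}
By \eqref{eq:GS}, the formula for $M_K(B)$ remains valid if the maximum is taken over curves of arbitrary rank with $j(E)\notin K^p$ and finite Tate--Shafarevich group.
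\end{rmk}

\section{Examples}\label{sec:exa}
The first example compares Theorem~\ref{th:main} with what was known over the projective line. The second explains the separability condition in Question~\ref{q:main}.

\begin{exa}\label{exa:rational}
Let $K=\FF_q(u)$ and $f=u$, and let $d$ be prime to $p$. By \cite{CHU}, the BSD conjecture holds for $\Ecal_{u^d}$, its $L$-function is expressed in terms of squares of Jacobi sums, and its rank is zero when $p$ has odd order modulo $d$. By \cite{Gr}, the product of the regulator and $|\Sha|$ is $H^{1+o(1)}$. So for these $d$ one has $|\Sha|=N^{1/2+o(1)}$ without any twist.

In this case the slope of the factor indexed by $n\in\ZZ/d\ZZ$ is computed exactly by Stickelberger's theorem, through the average of $\epsilon$ on the orbit of $n/d$ under multiplication by $p$. Lemma~\ref{lem:path} is what remains of this formula over an arbitrary base.
\end{exa}

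\begin{exa}[\emph{Cf.} \cite{Ul}]\label{exa:Frob}
Fix one of the curves $E=E_d$, and let $E^{(a)}$ be its pull-back under the $a$th power of Frobenius. It is isogenous to $E$, so it has the same conductor and the same $L$-function. On the other hand
\[
\log_qH(E^{(a)})\geqslant p^a\deg j(E)/12,
\]
while the logarithm of the product of its Tamagawa numbers is $O_E(a)$. By Theorem~\ref{th:BSD}(\ref{th:BSD:formula}), the groups $\Sha(E^{(a)}/K)$ are finite of unbounded order. So no bound in terms of the conductor holds once inseparable $j$-invariants are allowed.
\end{exa}

\end{document}
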